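\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BA}{\mathbf A}
\newcommand{\BF}{\mathbf F}
\newcommand{\BH}{\mathbf H}
\newcommand{\BJ}{\mathbf J}
\newcommand{\BL}{\mathbf L}
\newcommand{\BT}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title[Acousto-electric inverse source problem in rough media]{The Acousto-electric Inverse Source Problem for Bounded Measurable Conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a current density from acoustically modulated boundary potentials. We prove uniqueness, and Lipschitz stability in terms of internal functionals, for every bounded measurable conductivity in every dimension $n\ge2$. No Jacobian hypothesis is needed. If acoustic waves are superposed, one voltage measured on an arbitrarily small part of the boundary suffices. That voltage determines the current even when the conductivity is unknown, and it determines the conductivity too, both up to a common scale factor. The proofs use the nonlinear dependence of the potential on the acoustic amplitude. We show that the linear response alone cannot give Lipschitz stability in this class.
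\end{abstract}

\maketitle

\section{Introduction}

The electrical activity of the brain or the heart is observed through the potential that it produces on the surface of the body. Many currents produce no surface potential, so these observations cannot identify the source. Li, Schotland, Yang and Zhong~\cite{LSYZ} showed that the ambiguity disappears when the medium is modulated by standing acoustic waves; see~\cite{LSYZ2} for the Maxwell system. The part of the boundary potential that is linear in the acoustic amplitude yields internal functionals, from which they recover the current with Lipschitz stability. They assume that the conductivity is known and that $n$ solutions of the conductivity equation have continuous, everywhere independent gradients, where $n$ is the dimension. They verify this Jacobian hypothesis for conductivities in $H^{n/2+2+s}$, $s>0$, and treat partial data numerically.

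The Jacobian hypothesis has been studied extensively. If more than $n$ solutions are allowed, it can be enforced by Runge approximation~\cite{AC}, even for piecewise regular coefficients~\cite{CD}. That method rests on unique continuation, which is now known for scalar conductivities of class $C^{1/2}$~\cite{Liu}. In the plane there are results for partial data~\cite{SS}, and for measurable conductivities the Jacobian can be made nonzero almost everywhere~\cite{AN}. The latter fact gives uniqueness of the current, but not Lipschitz stability. None of these results covers measurable conductivities in three dimensions, a class in which even the Calder\'on problem fails to have a unique solution~\cite{OAI}.

In this paper we remove the hypothesis. It cannot simply be deleted from the estimate in~\cite{LSYZ}, which we show to fail for a two-valued conductivity (Proposition~\ref{prop:fail}). However, the same experiments carry more information than their linearization. We prove that they determine the current for every bounded measurable conductivity, with a Lipschitz estimate in terms of two new internal functionals (Theorem~\ref{thm:plane}). If the waves are superposed, a single voltage suffices, and the electrodes may be placed anywhere on the boundary (Theorem~\ref{thm:partial}). We then remove the assumption that the medium is known. The same single voltage determines the current and the conductivity up to an unavoidable common factor (Theorem~\ref{thm:unknown}). With $n$ voltages this joint recovery is stable (Theorem~\ref{thm:joint} and Corollary~\ref{cor:holder}).

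Our tools come from the theory of composites: the formula for a laminate~\cite{Milton}, analytic dependence on the contrast~\cite{GP}, and the high-frequency calculus behind small-amplitude homogenization~\cite{Tartar}. We prove the versions that we need. The recovery of the transverse part of a vector field from line integrals is classical in Doppler tomography~\cite{Norton}. The use of higher derivatives of the data is in the spirit of~\cite{KLU}.

Section~\ref{sec:model} describes the model and derives a matrix-valued internal functional. Section~\ref{sec:inverse} treats a known conductivity and Section~\ref{sec:unknown} an unknown one. Section~\ref{sec:discussion} records the limitations of the results.

\section{Acousto-electric effect}\label{sec:model}

We use the model of~\cite{LSYZ}. An acoustic wave with spatial profile $\phi$ changes the source current $\BJ_0$ to $(1+\phi)\BJ_0$ and the conductivity $\sigma_0$ to $(1+\beta\phi)\sigma_0$, where $\beta$ is the elasto-electric constant. For a standing plane wave, $\phi=\epsilon\cos(k\cdot x+\varphi)$. The potential $u_\phi\in H^1(\Omega)$ is defined, up to a constant, by the Neumann problem
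\begin{equation}\label{eq:pde}
\int_\Omega(1+\beta\phi)\sigma_0\nabla u_\phi\cdot\nabla\psi\,dx=\int_\Omega(1+\phi)\BJ_0\cdot\nabla\psi\,dx,\qquad\psi\in H^1(\Omega).
\end{equation}
Our standing assumptions are these.
\begin{enumerate}
\item[(A-1)] $\Omega\subset\R^n$, $n\ge2$, is a bounded connected Lipschitz domain with outer normal $\nu$.
\item[(A-2)] $\sigma_0$ is measurable and $0<K_1\le\sigma_0\le K_2$.
\item[(A-3)] $\BJ_0\in(L^2(\Omega))^n$.
\item[(A-4)] $\beta\in\R\setminus\{0,1\}$.
\end{enumerate}
The value $\beta=1$ must be excluded, because then $\BJ_0=\sigma_0\nabla f$ with $f\in C_c^\infty(\Omega)$ gives $u_\phi=f$ for every $\phi$. For $\beta=0$ the potential is affine in $\phi$, and Proposition~\ref{prop:fail} below applies to the whole response.

A \emph{voltage} is a number $\Sigma(\phi)=\langle g,u_\phi\rangle$, where $g\in H^{-1/2}(\partial\Omega)$ is real, $g\ne0$ and $\langle g,1\rangle=0$. An example is the difference of the averages of $u_\phi$ over two small electrodes.

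By a \emph{conductivity} we mean any measurable function $\gamma$ lying between two positive constants. It equals $(1+\beta\phi)\sigma_0$ for exactly one $\phi$, and we call such $\phi$ \emph{admissible}. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $(\cdot,\cdot)_\gamma$ and $\|\cdot\|_\gamma$ be the inner product and norm of $L^2(\gamma\,dx)^n$, and let $P_\gamma$ be the orthogonal projection of this space onto $\nabla H^1(\Omega)$. Put
\[
\bb_\gamma=\nabla u_\phi-\frac{\BJ_0}{\beta\sigma_0},\qquad\bh_\gamma=\nabla v_\gamma,
\]
where $v_\gamma$ solves $\nabla\cdot\gamma\nabla v_\gamma=0$ with $\gamma\partial_\nu v_\gamma=g$. Then
\begin{equation}\label{eq:weak}
(\bb_\gamma,\nabla\psi)_\gamma=\frac{\beta-1}{\beta}\int_\Omega\BJ_0\cdot\nabla\psi\,dx,\qquad(\bh_\gamma,\nabla\psi)_\gamma=\langle g,\psi\rangle .
\end{equation}
The right-hand sides do not depend on $\gamma$, and both fields change by gradients when $\gamma$ changes. Hence, if $\gamma(1+\chi)$ is another conductivity,
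\begin{equation}\label{eq:resolvent}
(I+P_\gamma\chi)\bb_{\gamma(1+\chi)}=\bb_\gamma,\qquad(I+P_\gamma\chi)\bh_{\gamma(1+\chi)}=\bh_\gamma .
\end{equation}
Here $\chi$ acts by multiplication. When $\|\chi\|_\infty<1$, a Neumann series gives
\begin{equation}\label{eq:series}
\Sigma(\phi')-\Sigma(\phi)=\sum_{m\ge1}(-1)^m\big((P_\gamma\chi)^m\bb_\gamma,\bh_\gamma\big)_\gamma,\qquad\chi=\frac{\beta(\phi'-\phi)}{1+\beta\phi}.
\end{equation}
At $\phi=0$ the first term is $-\int\phi'H\,dx$, where
\begin{equation}\label{eq:H}
H=\BA\cdot\nabla v_{\sigma_0},\qquad\BA=\beta\sigma_0\nabla u_0-\BJ_0=\beta\sigma_0\bb_{\sigma_0}.
\end{equation}
This is the internal functional of~\cite{LSYZ}. The higher terms are nonlocal, but they simplify at high frequency, however rough $\gamma$ is.

\begin{lem}\label{lem:osc}
Let $\theta$ be continuous and $2\pi$-periodic with mean zero. Let $\xi$ be a unit vector and $\theta_\tau(x)=\theta(\tau\xi\cdot x)$. For every conductivity $\gamma$ and every $\BF\in(L^2(\Omega))^n$,
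\[
\|P_\gamma(\theta_\tau\BF)-\theta_\tau(\xi\cdot\BF)\xi\|\to0\qquad\text{as }\tau\to\infty .
\]
\end{lem}

\begin{proof}
The operators are uniformly bounded. By density it suffices to treat $\BF=f\xi$ and $\BF=\gamma^{-1}f\eta$, where $f\in C_c^\infty(\Omega)$ and $\eta\perp\xi$. Let $\Theta$ be a periodic primitive of $\theta$, and put $w=\tau^{-1}\Theta(\tau\xi\cdot x)f$. In the first case, $\theta_\tau\BF=\nabla w+O(\tau^{-1})$. In the second, $\gamma\theta_\tau\BF=\eta\,\partial_\xi w-\xi\,\partial_\eta w+O(\tau^{-1})$. The leading field here is divergence free and compactly supported, so $P_\gamma(\theta_\tau\BF)\to0$.
\end{proof}

Let $\chi=\zeta\cos(\tau\xi\cdot x)$ with $\zeta$ bounded. Applying the lemma twice, we obtain in $L^2$
\begin{equation}\label{eq:twice}
\begin{aligned}
P_\gamma\chi\BF&=\chi(\xi\cdot\BF)\xi+o(1),\\
(P_\gamma\chi)^2\BF&=\tfrac12P_\gamma\big(\zeta^2(\xi\cdot\BF)\xi\big)+\tfrac12\zeta^2\cos(2\tau\xi\cdot x)(\xi\cdot\BF)\xi+o(1).
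\end{aligned}
\end{equation}
The second term of \eqref{eq:series} therefore tends to
\begin{equation}\label{eq:tensor}
\frac12\int_\Omega\zeta^2\,\xi\cdot\BH_\gamma\xi\,dx,\qquad\BH_\gamma:=\gamma\,\bb_\gamma\odot\bh_\gamma,
\end{equation}
where $\bb\odot\bh=\frac12(\bb\otimes\bh+\bh\otimes\bb)$. Unlike a scalar product, this product loses no component of $\bb$. Indeed, in the Frobenius norm,
\begin{equation}\label{eq:odot}
2|\bb\odot\bh|^2=|\bb|^2|\bh|^2+(\bb\cdot\bh)^2\ge|\bb|^2|\bh|^2 .
\end{equation}

The \emph{superposed-wave data} for $g$ are the germs at $\epsilon=0$ of the functions $\epsilon\mapsto\Sigma(\epsilon\phi)$, where $\phi$ ranges over finite sums of standing plane waves.

\begin{lem}\label{lem:data}
The superposed-wave data and $\beta$ determine $\Sigma(\phi)$ and the internal functional $\BH_{(1+\beta\phi)\sigma_0}$ for every admissible $\phi$. No knowledge of $\sigma_0$ is required.
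\end{lem}

\begin{proof}
Use Fej\'er means on a cube containing $\Omega$. Every bounded measurable $\phi$ is then an almost everywhere limit of finite sums of standing waves with the same bound. The corresponding multiplication operators converge strongly on $L^2$, so each term of the expansion \eqref{eq:series} about $0$ converges. Thus the germ of $\Sigma(\epsilon\phi)$ is known for every bounded $\phi$. If $\phi$ is admissible, this function is real analytic on $[0,1]$ by \eqref{eq:series}, and so $\Sigma(\phi)$ is known. Finally, \eqref{eq:tensor} determines $\BH_\gamma$, since $\zeta$ and $\xi$ are arbitrary.
\end{proof}

\section{Inverse Problem}\label{sec:inverse}

In this section $\sigma_0$ is known. The definition of $\bb_\gamma$ gives $(I-P_{\sigma_0})(\BJ_0/\sigma_0)$, and \eqref{eq:weak} gives $P_{\sigma_0}(\BJ_0/\sigma_0)$. Adding them, we find that for every $\gamma$
\begin{equation}\label{eq:rec}
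\frac{\BJ_0}{\sigma_0}=\frac{\beta}{\beta-1}P_{\sigma_0}\Big(\frac{\gamma}{\sigma_0}\bb_\gamma\Big)-\beta(I-P_{\sigma_0})\bb_\gamma .
\end{equation}
It is thus enough to recover one of the fields $\bb_\gamma$. The two terms are orthogonal, so the choice $\gamma=\sigma_0$ gives
\begin{equation}\label{eq:sharp}
\|\sigma_0^{-1/2}\BJ_0\|\le c_\beta\|\sigma_0^{-1/2}\BA\|,\qquad c_\beta=\max\{1,|\beta-1|^{-1}\}.
\end{equation}
This is a weighted form of the first stability estimate of~\cite{LSYZ}. The Jacobian hypothesis is used there to pass from the measurements to $\BA$.

\subsection{Linear response}
We first show that this passage cannot be made Lipschitz stable using the functionals \eqref{eq:H}.

\begin{prop}\label{prop:fail}
Let $K_1<K_2$ and let $\beta$ be any real number. There are a conductivity $\sigma_0$ with values in $\{K_1,K_2\}$ and currents $\BJ^{(m)}\in(C_c^\infty(\Omega))^n$ with $\|\BJ^{(m)}\|=1$ whose functionals \eqref{eq:H} satisfy
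\[
\sup_{\|g\|_{H^{-1/2}}\le1}\|H^{(m)}\|\to0 .
\]
In particular, no finite set of boundary sources gives an estimate $\|\BJ_0\|^2\le C\sum_j\|H_j\|^2$.
\end{prop}

\begin{proof}
We may assume that $\Omega$ contains the closed unit ball. Put $r=|x|$ and $s=\log r$. Let $\sigma_0$ equal $K_1$ or $K_2$ according to the parity of $\lfloor s\rfloor$. Expand $v=v_{\sigma_0}$ in spherical harmonics. The part of degree zero is a constant $\bar v$. A nontrivial coefficient $f$ of degree $l\ge1$ minimizes
\[
\int_0^r\sigma_0\big(f'(t)^2+l(l+n-2)t^{-2}f(t)^2\big)t^{n-1}dt
\]
for its value at $r$. It therefore has no zeros in $(0,1]$, and the minimum is $r^{n-2}y_lf(r)^2$, where $y_l=\sigma_0rf'/f$. The minimum is monotone in $l$ and in $\sigma_0$. Hence $y_l\ge y_1$ and $K_1\le y_1\le K_2$.

For $l=1$ and $f(1)=1$, the Euler equation reads $dy_1/ds=(n-1)\sigma_0-(n-2)y_1-y_1^2/\sigma_0$. With $q=y_1/\sigma_0$ this gives
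\[
\frac{d}{ds}\Big(n\log\frac fr+\log y_1\Big)=(n-1)\frac{(q-1)^2}{q}.
\]
The function $y_1$ is Lipschitz in $s$, whereas $q$ jumps by the factor $(K_2/K_1)^{\pm1}$ at each integer. So the integral of the right-hand side near each integer is bounded below. It follows that $f(r)\le Cr^{1+\alpha}$ for some $\alpha>0$. Since $y_l\ge y_1$, the higher degrees decay at least as fast, and
\[
\|v(r\,\cdot)-\bar v\|_{L^2(S^{n-1})}\le Cr^{1+\alpha}\|g\|_{H^{-1/2}} .
\]
As $v$ is harmonic in each layer, $|\nabla v|\le Ce^{-\alpha m}\|g\|_{H^{-1/2}}$ where $\frac13<s+m<\frac23$. Choose $\BJ^{(m)}$ divergence free and supported in this shell. Then $u_0$ is constant and $H^{(m)}=-\BJ^{(m)}\cdot\nabla v$.
\end{proof}

\subsection{Standing plane waves}
We next consider the experiments of~\cite{LSYZ} without linearizing them. A wave of short wavelength turns the medium into a laminate. The two extremes of its anisotropy reveal two complementary parts of the source. Extend $\BA$ by zero, and define $\BT,\BL\in(L^2(\R^n))^n$ through their Fourier transforms:
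\[
\widehat\BT(k)=\Big(I-\frac{k\otimes k}{|k|^2}\Big)\widehat{\BA/\sigma_0}(k),\qquad\widehat\BL(k)=\frac{k\otimes k}{|k|^2}\widehat\BA(k).
\]

\begin{thm}\label{thm:plane}
Assume (A-1)--(A-4), and let $0<\epsilon_0<1/|\beta|$. The boundary values of $u_\phi$, modulo constants, for $\phi=\epsilon\cos(k\cdot x)$ with $k\in\R^n$ and $0\le\epsilon<\epsilon_0$, determine $\BT$, $\BL$ and $\BJ_0$. For any two currents,
\begin{equation}\label{eq:lip1}
\|\BJ_0-\tilde\BJ_0\|\le c_\beta\Big(K_2\|\BT-\tilde\BT\|+\sqrt{K_2/K_1}\,\|\BL-\tilde\BL\|\Big).
\end{equation}
\end{thm}

\begin{proof}
Write $P=P_{\sigma_0}$ and $\bb=\bb_{\sigma_0}$, and fix a unit vector $\xi$. For $t>-1$, let $w_t\in H^1(\Omega)/\R$ solve
\begin{equation}\label{eq:laminate}
\int_\Omega\sigma_0\big[\nabla w_t\cdot\nabla\psi+t(\partial_\xi w_t+\xi\cdot\bb)\partial_\xi\psi\big]dx=0,\qquad\psi\in H^1(\Omega).
\end{equation}
The problem is coercive and affine in $t$, so $w_t$ is real analytic in $t\in(-1,\infty)$.

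\emph{Step 1: the data determine $w_t|_{\partial\Omega}$.} Take $k=\tau\xi$ and put
\[
\chi=\beta\epsilon\cos(\tau\xi\cdot x),\qquad1+t=\sqrt{1-\beta^2\epsilon^2},\qquad1+\theta_\tau=\frac{1+t}{1+\chi}.
\]
Then $\theta$ has mean zero and $\chi(1+\theta_\tau)=t-\theta_\tau$. Let $\bc=\bb+\nabla w_t$ and $\bc^\parallel=(\xi\cdot\bc)\xi$. Equation \eqref{eq:laminate} says that $\bc+tP\bc^\parallel=\bb$. For $\bc_\tau=\bc+\theta_\tau\bc^\parallel$ we have
\[
\chi\bc_\tau=\chi(\bc-\bc^\parallel)+(t-\theta_\tau)\bc^\parallel .
\]
Lemma~\ref{lem:osc} now gives $(I+P\chi)\bc_\tau=\bc+tP\bc^\parallel+o(1)=\bb+o(1)$. The inverse of $I+P\chi$ is bounded uniformly in $\tau$. By \eqref{eq:resolvent}, therefore, $\bb+\nabla(u_\phi-u_0)=\bc_\tau+o(1)$, and $u_\phi-u_0$ converges weakly to $w_t$ in $H^1(\Omega)/\R$. The data thus determine the trace of $w_t$ for an interval of $t$, and by analyticity for all $t>-1$.

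\emph{Step 2: the limit $t\to\infty$.} For $t>0$, the function $w_t$ minimizes
\[
t^{-1}\int_\Omega\sigma_0|\nabla w|^2dx+\int_\Omega\sigma_0|\partial_\xi w+\xi\cdot\bb|^2dx .
\]
Every test function is $\partial_\xi w$ for some $w\in C^\infty(\R^n)$, so the minimum tends to zero. Hence $\partial_\xi w_t\to-\xi\cdot\bb$ in $L^2$. For $k\perp\xi$, integration by parts gives
\[
\xi\cdot\widehat\bb(k)=-\lim_{t\to\infty}\int_{\partial\Omega}w_t\,(\xi\cdot\nu)\,e^{-ik\cdot x}\,dS .
\]
Since $\BA/\sigma_0=\beta\bb$ and $\xi$ is arbitrary, this determines $\BT$.

\emph{Step 3: the limit $t\to-1$.} Put $W_t=(1+t)w_t$ and $\nabla'=\nabla-\xi\partial_\xi$. Then \eqref{eq:laminate} becomes
\[
\int_\Omega\sigma_0\big[(1+t)^{-1}\nabla'W_t\cdot\nabla'\psi+(\partial_\xi W_t+t\,\xi\cdot\bb)\partial_\xi\psi\big]dx=0 .
\]
Taking $\psi=W_t$ shows that $\nabla W_t$ is bounded in $L^2$ and that $\nabla'W_t\to0$. Every weak limit $W$ thus lies in $\mathcal V=\{\psi\in H^1(\Omega):\nabla'\psi=0\}$ and satisfies
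\begin{equation}\label{eq:slices}
\int_\Omega\sigma_0(\partial_\xi W-\xi\cdot\bb)\,\partial_\xi\psi\,dx=0,\qquad\psi\in\mathcal V .
\end{equation}
This equation has only one solution in $\mathcal V/\R$. So $W_t\rightharpoonup W$, and the trace of $W$ is known. An element of $\mathcal V$ with zero trace vanishes, by Poincar\'e's inequality in a direction orthogonal to $\xi$. Hence $W$ itself is known. Taking $\psi=e^{-is\xi\cdot x}$ with $s\ne0$ in \eqref{eq:slices}, we obtain
\[
\xi\cdot\widehat\BA(s\xi)=\beta\int_\Omega\sigma_0\,\partial_\xi W\,e^{-is\xi\cdot x}\,dx .
\]
This determines $\BL$.

\emph{Step 4: stability.} By Plancherel's theorem,
\[
\int_\Omega\frac{|\BA|^2}{\sigma_0}\,dx=\int_\Omega\Big(\BA\cdot\BT+\BL\cdot\frac{\BA}{\sigma_0}\Big)dx .
\]
Therefore $\|\sigma_0^{-1/2}\BA\|\le K_2^{1/2}\|\BT\|+K_1^{-1/2}\|\BL\|$. Together with \eqref{eq:sharp} and linearity, this proves \eqref{eq:lip1}, and with it the uniqueness of $\BJ_0$.
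\end{proof}

\subsection{Partial data}
We now keep only one voltage and allow superposed waves. By Lemma~\ref{lem:data}, we are free to choose the conductivity $\gamma$. We need two lemmas. Below, $\ba\wedge\bb=\ba\otimes\bb-\bb\otimes\ba$, and the subscript $1$ on $P,G,\bb,\bh,\BH$ refers to $\gamma\equiv1$.

\begin{lem}\label{lem:kernel}
(i) For every conductivity $\gamma$, the operator $P_\gamma$ has a locally square integrable matrix kernel $G_\gamma(x,y)$ off the diagonal of $\Omega\times\Omega$. For almost every $y$, the columns of $G_\gamma(\cdot,y)$ are curl free in $\Omega\setminus\{y\}$, and those of $\gamma G_\gamma(\cdot,y)$ are divergence free there.

(ii) Suppose that the conductivity $\gamma$ is a polynomial. Then $\bh_\gamma\ne0$ almost everywhere. For every $x$, the matrix $G_\gamma(x,y)$ is invertible for almost every $y$. If $\bh_\gamma(y)\ne0$ and $\eta\ne0$, then $G_\gamma(x,y)\eta\wedge\bh_\gamma(x)\ne0$ for almost every $x$.
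\end{lem}

\begin{proof}
(i) Let $D,D'\Subset\Omega$ be balls with disjoint closures. If $\BF$ is supported in $D'$, then $P_\gamma\BF=\nabla w$, where $\nabla\cdot\gamma\nabla w=0$ near $\overline D$. Consider the restriction of solutions from a ball to a smaller concentric ball, with $H^1$ norms on both. By Caccioppoli's inequality it factors through the embedding $H^1\subset L^2$, so its singular values are $O(j^{-1/n})$. A composition of $n$ such restrictions is Hilbert--Schmidt. Hence $P_\gamma:L^2(D')^n\to L^2(D)^n$ has a square integrable kernel. The equations for its columns follow from those for $\nabla w$.

(ii) Solutions are now real analytic, and $\bh_\gamma\not\equiv0$ because $g\ne0$. We have $G_\gamma=\gamma(y)\nabla_x\nabla_yN(x,y)$, where $N$ is the Neumann function. So $G_\gamma$ is analytic in each variable off the diagonal, and it has the usual dipole singularity
\[
G_\gamma(x,y)=\frac{I-n\,\omega\otimes\omega+o(1)}{|S^{n-1}|\,|x-y|^n},\qquad\omega=\frac{x-y}{|x-y|},\quad|x-y|\to0 .
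\]
The matrix $I-n\,\omega\otimes\omega$ is invertible. The vectors $\eta-n(\omega\cdot\eta)\omega$, $|\omega|=1$, do not all lie on one line. Hence the analytic functions $\det G_\gamma(x,\cdot)$ and $G_\gamma(\cdot,y)\eta\wedge\bh_\gamma$ are not identically zero. Their domains are connected, so their zero sets are null.
\end{proof}

Let $\chi=\zeta\cos(\tau\eta\cdot x)$ with $\zeta\in C_c^\infty(\Omega)$ and $|\eta|=1$. Away from $\supp\zeta$, formula \eqref{eq:twice} says that, in $L^2$,
\begin{equation}\label{eq:far}
P_\gamma\chi\BF\to0,\qquad(P_\gamma\chi)^2\BF\to\frac12\int_\Omega\zeta(y)^2\,(\eta\cdot\BF(y))\,G_\gamma(\cdot,y)\eta\,dy .
\end{equation}

\begin{lem}\label{lem:cover}
Let $\mathbf f$ stand for $\bb$ or $\bh$, and let $O\subset\Omega$ be an open set on which $\mathbf f_1$ is not almost everywhere zero. Let $Z$ be a compact subset of $\Omega$; if $\partial\Omega$ is $C^2$, we also allow $Z=\overline\Omega$. There are $\chi_1,\dots,\chi_N\in C_c^\infty(O)$ and $c>0$ such that, for every sufficiently small $s>0$,
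\[
\max_{\gamma\in\Gamma_s}|\mathbf f_\gamma|\ge cs^2\quad\text{a.e. in }Z,\qquad\Gamma_s=\{1,\,1\pm s\chi_1,\dots,1\pm s\chi_N\}.
\]
\end{lem}

\begin{proof}
Fix $x_0\in Z$, and let $\BF$ have compact support in $\Omega\setminus\{x_0\}$. Near $x_0$, the field $P_1\BF$ is the gradient of a harmonic function, which has zero Neumann data if $x_0\in\partial\Omega$. Such gradients are continuous, and their $L^2$ norm near $x_0$ controls their supremum on a smaller neighborhood. Thus $\BF\mapsto P_1\BF(x_0)$ has a kernel $G_1(x_0,\cdot)$. This kernel is harmonic in $\Omega\setminus\{x_0\}$, because $P_1\Delta\BF=\nabla(\nabla\cdot\BF)$ for test fields.

The kernel is not identically zero. For $x_0\in\Omega$ this follows from Lemma~\ref{lem:kernel}. If it vanished for some $x_0\in\partial\Omega$, we would have $\nabla w(x_0)=0$ whenever $\partial_\nu w=0$ and $\Delta w\in C_c^\infty(\Omega)$. By density and the $W^{2,p}$ estimate with $p>n$, the same would hold for all $w\in W^{2,p}(\Omega)$ with $\partial_\nu w=0$. This contradicts the trace theorem.

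Consequently $G_1(x_0,\cdot)\ne0$ almost everywhere. We can therefore choose $\eta$ and $\zeta\in C_c^\infty(O\setminus\{x_0\})$ so that the second limit in \eqref{eq:far}, with $\BF=\mathbf f_1$, is nonzero at $x_0$. Fix $\tau$ so large that $(P_1\chi)^2\mathbf f_1(x_0)\ne0$. By \eqref{eq:resolvent},
\[
\mathbf f_{1+s\chi}+\mathbf f_{1-s\chi}-2\mathbf f_1=2s^2(P_1\chi)^2\mathbf f_1+O(s^4)
\]
uniformly on a fixed neighborhood of $x_0$. This proves the bound near $x_0$, and finitely many such neighborhoods cover $Z$.
\end{proof}

\begin{thm}\label{thm:partial}
Assume (A-1)--(A-4). For any one $g\ne0$, the superposed-wave data determine $\BJ_0$. Moreover:

(i) If $g=\mathbf d\cdot\nu$ for a unit vector $\mathbf d$, then any two currents satisfy
\[
\|\BJ_0-\tilde\BJ_0\|\le2|\beta|c_\beta K_2\,\|\BH_{K_1}-\tilde\BH_{K_1}\| .
\]

(ii) For every $g\ne0$ and every compact $Z_0\subset\Omega$, there are a finite set $\Gamma$ of smooth conductivities and a constant $C$ such that any two currents supported in $Z_0$ satisfy
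\[
\|\BJ_0-\tilde\BJ_0\|\le C\sum_{\gamma\in\Gamma}\|\BH_\gamma-\tilde\BH_\gamma\| .
\]
Both $\Gamma$ and $C$ depend only on $\Omega$, $Z_0$, $g$, $\beta$, $K_1$ and $K_2$.
\end{thm}

\begin{proof}
The data determine $\BH_1=\bb_1\odot\bh_1$. The field $\bh_1$ is known and is nonzero almost everywhere. So \eqref{eq:odot} determines $\bb_1$, and \eqref{eq:rec} determines $\BJ_0$. For the estimates we may take $\tilde\BJ_0=0$, by linearity.

(i) For $\gamma\equiv K_1$ we have $\gamma\bh_\gamma=\mathbf d$, and hence $|\bb_\gamma|\le\sqrt2|\BH_\gamma|$. Since $\gamma/\sigma_0\le1$, formula \eqref{eq:rec} gives $\|\BJ_0/\sigma_0\|_{\sigma_0}\le\sqrt2|\beta|c_\beta\|\bb_\gamma\|_{\sigma_0}$. The claim follows.

(ii) Outside $Z_0$, the field $\bb_1$ is the gradient of a harmonic function $u$ with zero Neumann data on $\partial\Omega$. Let $\zeta$ be smooth, equal to $0$ near $Z_0$ and to $1$ near $\partial\Omega$. Let $a$ be constant on each component of $\Omega\setminus Z_0$. Testing with $\zeta^2(u-a)$ gives $\|\zeta\nabla u\|\le2\|(u-a)\nabla\zeta\|$. Only finitely many components meet $\supp\nabla\zeta$. Poincar\'e's inequality in a relatively compact subdomain of each shows that
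\[
\|\bb_1\|\le C\|\bb_1\|_{L^2(Z)}
\]
for a sufficiently large compact set $Z\subset\Omega$.

Apply Lemma~\ref{lem:cover} to $\bh$ with $O=\{\bh_1\ne0\}$, fix a small $s$, and put $\Gamma=\Gamma_s$. For $\gamma\in\Gamma$, the function $|\bh_1|$ is bounded below on $\supp(\gamma-1)$. Hence \eqref{eq:resolvent} and \eqref{eq:odot} give
\[
\|\bb_\gamma-\bb_1\|\le C\|(\gamma-1)\bb_1\|\le C\|\BH_1\| .
\]
At almost every point of $Z$, some $\gamma\in\Gamma$ satisfies $|\bb_\gamma|\le C|\BH_\gamma|$. Therefore $\|\bb_1\|_{L^2(Z)}\le C\sum_{\gamma\in\Gamma}\|\BH_\gamma\|$, and \eqref{eq:rec} completes the proof.
\end{proof}

\section{Unknown Conductivity}\label{sec:unknown}

Multiplying $\sigma_0$ and $\BJ_0$ by the same positive constant does not change \eqref{eq:pde}. We show that this is the only ambiguity.

\subsection{Uniqueness}

\begin{thm}\label{thm:unknown}
Let $(\sigma_0,\BJ_0,\beta)$ and $(\tilde\sigma_0,\tilde\BJ_0,\tilde\beta)$ satisfy (A-1)--(A-4), with $\BJ_0\ne0$. Suppose that they have the same superposed-wave data for one $g\ne0$. Then $\tilde\beta=\beta$, and $(\tilde\sigma_0,\tilde\BJ_0)=c\,(\sigma_0,\BJ_0)$ for a constant $c>0$.
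\end{thm}

\begin{proof}
\emph{Step 1: the constant $\beta$.} As in Lemma~\ref{lem:data}, $\Sigma(\phi)=\tilde\Sigma(\phi)$ for all $\phi$ in a small ball about $0$ in $L^\infty(\Omega)$. This function is not constant. Otherwise $\BH_1=0$ by analytic continuation, and then $\BJ_0=0$. Choose $\phi$ in the ball at which the derivative of $\Sigma$ is nonzero. Let $\BH,\tilde\BH$ be the corresponding functionals, and put $m=\beta/(1+\beta\phi)$ and $\tilde m=\tilde\beta/(1+\tilde\beta\phi)$. The first two terms of \eqref{eq:series}, together with \eqref{eq:tensor}, give
\[
m\tr\BH=\tilde m\tr\tilde\BH\not\equiv0,\qquad m^2\BH=\tilde m^2\tilde\BH .
\]
Thus $m=\tilde m$ on a set of positive measure, and $\beta=\tilde\beta$.

\emph{Step 2: a two-point identity.} Put $\rho=\tilde\sigma_0/\sigma_0$. The modulation that turns $\sigma_0$ into $\gamma$ turns $\tilde\sigma_0$ into $\rho\gamma$. Tildes will denote the quantities of the second medium under this modulation. By Lemma~\ref{lem:data},
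\begin{equation}\label{eq:one}
\bb_\gamma\odot\bh_\gamma=\rho\,\tilde\bb_\gamma\odot\tilde\bh_\gamma\qquad\text{for every conductivity }\gamma .
\end{equation}
Replace $\gamma$ by $\gamma(1+s\chi)$, with $\chi$ as in \eqref{eq:far}. Dropping subscripts, the coefficient of $s^2$ on the left is
\[
(P\chi)^2\bb\odot\bh+P\chi\bb\odot P\chi\bh+\bb\odot(P\chi)^2\bh .
\]
Let $\tau\to\infty$ on both sides, in $L^1$ away from $\supp\zeta$, and then vary $\zeta$. We obtain, for almost every $(x,y)$ and all $\xi,\eta\in\R^n$,
\begin{equation}\label{eq:two}
(\xi\cdot G\eta)(\xi\cdot S\eta)=\rho(x)\,(\xi\cdot\tilde G\eta)(\xi\cdot\tilde S\eta),\qquad S(x,y)=\bh(x)\otimes\bb(y)+\bb(x)\otimes\bh(y).
\end{equation}

\emph{Step 3: the choice of $\gamma$.} We claim that there are a polynomial conductivity $\gamma$ and a set $Y$ of positive measure such that $S\ne0$ almost everywhere on $\Omega\times Y$. If $\bb_\gamma\wedge\bh_\gamma\not\equiv0$ for some polynomial $\gamma$, take $Y=\{\bb_\gamma\wedge\bh_\gamma\ne0\}$. Then $S(x,y)\ne0$ whenever $y\in Y$ and $\bh_\gamma(x)\ne0$.

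Otherwise, by uniform approximation, $\bb_\gamma\wedge\bh_\gamma=0$ for every conductivity $\gamma\in C(\overline\Omega)$. In particular, $\bb_1=\kappa\bh_1$ for a measurable function $\kappa$. The computation of Step~2, with $\wedge$ in place of $\odot$, gives
\[
(\kappa(y)-\kappa(x))\,(\eta\cdot\bh_1(y))\;G_1(x,y)\eta\wedge\bh_1(x)=0 .
\]
Taking $\eta=\bh_1(y)$ and using Lemma~\ref{lem:kernel}, we see that $\kappa$ is constant. It is nonzero by \eqref{eq:rec}. So $S=2\kappa\,\bh_1(x)\otimes\bh_1(y)$, and the claim holds with $\gamma=1$ and $Y=\Omega$.

\emph{Step 4: factorization.} Fix this $\gamma$. For almost every $(x,y)\in\Omega\times Y$, both sides of \eqref{eq:two} are nonzero polynomials in $(\xi,\eta)$. The factor $\xi\cdot G\eta$ is irreducible, since $G$ has rank $n\ge2$. Hence $G$ is proportional to $\tilde G$ or to $\tilde S$.

Suppose that it is proportional to $\tilde S$. Then $\tilde S$ has rank two, so $\tilde\bb(x)$ and $\tilde\bh(x)$ are nonzero. Factoring the quadratic forms in \eqref{eq:one} shows that one of them is parallel to $\bh(x)$. Choose unit vectors $\eta_1\perp\tilde\bh(y)$ and $\eta_2\perp\tilde\bb(y)$, depending only on $y$. Then $\tilde S\eta_1$ is a multiple of $\tilde\bh(x)$, and $\tilde S\eta_2$ is a multiple of $\tilde\bb(x)$. Thus $G(x,y)\eta_i\wedge\bh(x)=0$ for $i=1$ or $i=2$. By Lemma~\ref{lem:kernel}, for almost every $y$ this occurs only on a null set of $x$. We conclude that for almost every $y\in Y$,
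\[
\tilde G(\cdot,y)=\lambda\,G(\cdot,y),\qquad\lambda=\lambda(\cdot,y)\ne0\ \text{ a.e.}
\]

\emph{Step 5: conclusion.} Let $x_0\in\Omega$. Choose such a point $y\ne x_0$ for which $G(x_0,y)$ is invertible and Lemma~\ref{lem:kernel}(i) holds for $\tilde G$. On a small ball about $x_0$, the columns $\mathbf g_j$ of $G(\cdot,y)$ form a smooth frame, and $\lambda\in L^2$. Both $\mathbf g_j$ and $\lambda\mathbf g_j$ are curl free. Hence $\nabla\lambda\wedge\mathbf g_j=0$ for all $j$ in the sense of distributions, and $\lambda$ is a nonzero constant on the ball. Both $\gamma\mathbf g_j$ and $\rho\gamma\mathbf g_j$ are then divergence free, so $\nabla\rho\cdot\mathbf g_j=0$ for all $j$.

Thus $\rho$ is locally constant, and hence equal to a constant $c$. It follows that $\tilde\bh=\bh/c$, and \eqref{eq:one} gives $\tilde\bb=\bb$. By \eqref{eq:rec}, $\tilde\BJ_0/\tilde\sigma_0=\BJ_0/\sigma_0$.
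\end{proof}

\subsection{Stability}
We now assume that $\partial\Omega$ is $C^2$ and that $\beta$ is known. We use the $n$ voltages $\Sigma_j$ given by $g_j=\nu_j$, with fields $\bh^j_\gamma$ and functionals $\BH^j_\gamma$. We keep the notation $\rho$ and the convention on tildes from Step~2 above.

Two classical results on bounded Lipschitz domains will be needed. By Meyers' estimate for the Neumann problem~\cite{GM} and duality, $P_\gamma$ is bounded on $L^p$ for $p$ in an open interval containing $2$. The interval and the bound depend only on $\Omega$ and the bounds for $\gamma$. By the inequality of Ne\v cas (see~\cite{Bramble}), $\|f-\bar f\|\le C\|\nabla f\|_{H^{-1}(\Omega)}$ for $f\in L^2(\Omega)$, where $\bar f$ is the mean of $f$. We also use the identity
\begin{equation}\label{eq:PP}
P_{\gamma'}-P_\gamma=P_{\gamma'}(1-\gamma/\gamma')(I-P_\gamma),
\end{equation}
which holds because $P_{\gamma'}P_\gamma=P_\gamma$ and $P_{\gamma'}(\gamma/\gamma')(I-P_\gamma)=0$.

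\begin{thm}\label{thm:joint}
Fix $(\sigma_0,\BJ_0)$ with $\BJ_0\ne0$. There are a finite set $\Gamma\ni1$ of smooth conductivities and a constant $C$ with the following property. If $(\tilde\sigma_0,\tilde\BJ_0)$ is any pair satisfying (A-2) and (A-3), and $c$ is the mean of $\tilde\sigma_0/\sigma_0$, then
\[
\|\tilde\sigma_0-c\sigma_0\|\le C\|\min\{1,E\}\|,\qquad E=\sum_{\gamma\in\Gamma}\sum_{j=1}^n|\BH^j_\gamma-\tilde\BH^j_\gamma| .
\]
\end{thm}

\begin{proof}
Dividing the second pair by $c$ does not change $E$, so we may assume that $\bar\rho=1$. Put $X=\|\rho-1\|$ and $D=\|\min\{1,E\}\|$. Since $\bb_1\ne0$ by \eqref{eq:rec}, Lemma~\ref{lem:cover} applies to $\bb$ with $O=\Omega$ and $Z=\overline\Omega$. We take $\Gamma=\Gamma_s$, with $s$ to be fixed below. Constants $C$ are independent of $s$, while $C_s$ may depend on it.

Let $V_\gamma$ and $\tilde V_\gamma$ be the matrices with columns $\bh^j_\gamma$ and $\tilde\bh^j_\gamma$. Then $V_1=I$. By Schauder estimates, $\|V_\gamma-I\|_\infty\le Cs$ for $\gamma\in\Gamma$. By \eqref{eq:resolvent},
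\[
R_\gamma:=\tilde V_\gamma-V_\gamma=P_{\rho\gamma}\big((\rho^{-1}-1)V_\gamma\big).
\]
Since $\rho$ is bounded above and below, Meyers' estimate and \eqref{eq:PP} give, for some $p>2$,
\begin{equation}\label{eq:R}
\|R_\gamma\|\le CX,\qquad\|R_\gamma\|_p\le CX^{2/p},\qquad\|R_\gamma-R_1\|\le CsX .
\end{equation}

We first show that
\begin{equation}\label{eq:korn}
X\le C\|\dist(R_1,\R I)\| .
\end{equation}
Write $\tilde V_1=\lambda I+Q$ with $\tr Q=0$, so that $|Q|=\dist(R_1,\R I)$. The columns of $\tilde V_1$ are curl free, whence $\partial_i\lambda=\partial_jQ_{ij}-\partial_iQ_{jj}$ for $i\ne j$. The inequality of Ne\v cas gives $\|\tilde V_1-\bar\lambda I\|\le C\|Q\|$. The columns of $\rho\tilde V_1$ are divergence free, so the same inequality gives $|\bar\lambda|X\le C\|Q\|$. Testing \eqref{eq:weak} with the coordinate functions shows that $\rho\tilde V_1$ has mean $I$. Hence $|\bar\lambda-1|\le C\|Q\|$. As $X$ is bounded, \eqref{eq:korn} follows.

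Next, at a point where $|\bb_\gamma|$ obeys the lower bound of Lemma~\ref{lem:cover}, we claim that
\begin{equation}\label{eq:algebra}
\dist(R_\gamma,\R V_\gamma)=\dist(\tilde V_\gamma,\R V_\gamma)\le C_s|\tilde V_\gamma|\min\{1,E\}.
\end{equation}
It suffices to consider $E$ smaller than a constant depending on $s$. Put $\ba=\rho\tilde\bb_\gamma$ and $M=\tilde V_\gamma V_\gamma^{-1}$. For unit vectors $\eta$ we have
\[
\ba\odot M\eta=\bb_\gamma\odot\eta+O(E).
\]
In particular, $|\ba||M|\ge C_s^{-1}$. For $\eta\perp\ba$, evaluating the two quadratic forms at $\eta$ gives $\eta\cdot\bb_\gamma=O(E)$. So $\bb_\gamma=\mu\ba+O(E)$ for a scalar $\mu$, and $\ba\odot(M-\mu I)\eta=O(E)$ for all unit $\eta$. By \eqref{eq:odot}, $|M-\mu I|\le CE/|\ba|\le C_s|M|E$. This proves \eqref{eq:algebra}.

At almost every point, \eqref{eq:algebra} holds for some $\gamma\in\Gamma$. Also
\[
\dist(R_1,\R I)\le|R_1-R_\gamma|+Cs|R_\gamma|+\dist(R_\gamma,\R V_\gamma).
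\]
Combining these facts with \eqref{eq:R}, \eqref{eq:korn} and H\"older's inequality, we get
\[
X\le CsX+C_s\sum_{\gamma\in\Gamma}\big\|(1+|R_\gamma|)\min\{1,E\}\big\|\le CsX+C_s\big(D+X^{2/p}D^{1-2/p}\big).
\]
Fix $s$ with $Cs\le\frac12$. Young's inequality then gives $X\le C_sD$.
\end{proof}

Finally, we bound the errors by the measured voltages themselves. The waves may be arbitrarily weak, and no smoothness of the unknowns is assumed.

\begin{coro}\label{cor:holder}
In the setting of Theorem~\ref{thm:joint}, let $\|\BJ_0\|,\|\tilde\BJ_0\|\le M_0$, $0<\delta<1$ and $1\le p<2$. Let $\mathcal E$ be the supremum of $|\Sigma_j(\phi)-\tilde\Sigma_j(\phi)|$ over $j$ and over all finite sums $\phi$ of standing waves with $|\beta\phi|\le\delta$. Then
\[
\|\tilde\sigma_0-c\sigma_0\|+\|\tilde\BJ_0-c\BJ_0\|_p\le C\mathcal E^\alpha,
\]
where $C,\alpha>0$ do not depend on $(\tilde\sigma_0,\tilde\BJ_0)$. If $\tilde\sigma_0=\sigma_0$, only the voltage $\Sigma_1$ is needed, and $C,\alpha$ depend only on $\Omega,K_1,K_2,\beta,M_0,\delta$ and $p$.
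\end{coro}

\begin{proof}
We may assume that $c=1$ and that $p$ is close to $2$. Since $\mathcal E\le C$, we may decrease $\alpha$ from line to line. By the approximation in Lemma~\ref{lem:data}, the bound $\mathcal E$ holds for all measurable $\phi$ with $|\beta\phi|\le\delta$.

Suppose that $\Lambda^{-1}\le1+\beta\phi\le\Lambda$. By \eqref{eq:series}, the function $z\mapsto(\Sigma_j-\tilde\Sigma_j)(z\phi)$ is holomorphic and uniformly bounded in a neighborhood of $[0,1]$ that depends only on $\Lambda$. It is bounded by $\mathcal E$ on $[0,\delta/\Lambda]$. The two-constants theorem gives $|(\Sigma_j-\tilde\Sigma_j)(\phi)|\le C\mathcal E^\alpha$.

Apply this to the conductivities $\gamma(1+z\chi)$, with $\gamma\in\Gamma$, $|\chi|\le1$ and $z\in[-\frac12,\frac12]$. The two-constants theorem and Cauchy's estimate show that the second terms of \eqref{eq:series} for the two media differ by at most $C\mathcal E^\alpha$. Letting $\zeta$ range over indicator functions in \eqref{eq:tensor}, we obtain $\|E\|_1\le C\mathcal E^\alpha$. Theorem~\ref{thm:joint} then gives $\|\rho-1\|\le C\|E\|_1^{1/2}\le C\mathcal E^\alpha$.

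For the current, take $\gamma=1$ and $j=1$, so that $\bh$ is a constant unit vector. We have
\[
(\bb-\tilde\bb)\odot\bh=\BH-\tilde\BH+\tilde\bb\odot(\rho\tilde\bh-\bh).
\]
By \eqref{eq:odot} and \eqref{eq:R}, $\|\bb-\tilde\bb\|_1\le C\mathcal E^\alpha$. Interpolation with the $L^2$ bound gives $\|\bb-\tilde\bb\|_p\le C\mathcal E^\alpha$. Likewise $\|\rho-1\|_{2p/(2-p)}\le C\mathcal E^\alpha$. By \eqref{eq:PP} and Meyers' estimate, the norm of $P_{\tilde\sigma_0}-P_{\sigma_0}$ from $L^2$ to $L^p$ is therefore at most $C\mathcal E^\alpha$. Subtracting the formulas \eqref{eq:rec} for the two media yields the bound for $\tilde\BJ_0-\BJ_0$. If $\rho\equiv1$, Theorem~\ref{thm:joint} is not needed, and only $\gamma=1$ and $j=1$ are used.
\end{proof}

\section{Discussion}\label{sec:discussion}

In the model of~\cite{LSYZ}, the current can be recovered without any regularity of the conductivity. With superposed waves, neither access to the whole boundary nor knowledge of the medium is needed.

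The results have limitations. They use the dependence of \eqref{eq:pde} on the acoustic amplitude to all orders, and so they treat the affine modulation law as exact. Proposition~\ref{prop:fail} shows that the first-order functionals are not enough for a Lipschitz estimate. As in~\cite{LSYZ}, our Lipschitz estimates are stated in terms of internal functionals. With respect to the measured voltages we have proved only H\"older stability, and only for superposed waves. We have not estimated the analytic continuation in Theorem~\ref{thm:plane}. We also do not know whether single plane waves suffice for partial data or for an unknown measurable conductivity.

\end{document}
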